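# Uniform boundedness and the Lang–Silverman bound for Hénon maps over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a non-isotrivial composition of Hénon maps over the function field $K$ of a curve, in characteristic zero or sufficiently large characteristic. We prove that at most $C$ points of $\mathbb A^2(K)$ have canonical height at most $\varepsilon h(\varphi)$, where $C$ and $\varepsilon>0$ depend only on the degree of $\varphi$ and the gonality of the curve. Earlier bounds, due to Ingram and Mello, concern special Hénon maps and depend on the places of bad reduction.

## 1. Introduction

Let $k$ be an algebraically closed field and $K$ the function field of a curve over $k$. The gonality $\operatorname{gon}(L)$ of a finite extension $L/K$ is the least value of $[L:k(\tau)]$ for $\tau\in L\setminus k$.

A *normalized map of degree $d$* is a composition $\varphi=\varphi_r\circ\dots\circ\varphi_1$, where $r\ge1$ and
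$$\varphi_j(x,y)=(y,\ f_j(y)+a_jx),\qquad f_j(y)=y^{d_j}+\sum_{i=0}^{d_j-2}b_{j,i}y^i,$$
with $a_j\ne0$, $d_j\ge2$ and $d=d_1\cdots d_r$. Over an algebraically closed field of characteristic zero, every plane polynomial automorphism of dynamical degree $d\geq 2$ is conjugate to such a map [FM].

Let $c=(a_j,b_{j,i})$ be the coefficient vector, and let $h(\varphi)=h(c)$ be its Weil height. Thus $h(\varphi)>0$ exactly when some coefficient lies outside $k$. In particular, this holds if $\varphi$ is non-isotrivial. Kawaguchi's canonical heights [Ka] are
$$\hat h^\pm(P)=\lim_{n\to\infty}d^{-n}h(\varphi^{\pm n}(P)),\qquad \hat h=\hat h^++\hat h^-.$$

### Previous results

Ingram [In, Theorem 1.2] proved that a non-isotrivial map $(y,x+f(y))$ over a function field has finitely many rational points of canonical height zero. His bound depends on the number $s$ of places of bad reduction; for $d\ge3$ it is $(3d^6)^s$. For $(y,x+y^2+b)$ he proved that non-periodic points satisfy $\hat h(P)\ge\varepsilon h(b)$, with $\varepsilon$ depending on $s$ [In, Theorem 1.4]. He combined the finiteness theorem with his theorem on the variation of $\hat h$ in families to bound the height of periodic specializations [In, Theorems 1.1 and 1.3].

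Mello [Me] extended the lower bound to $(y,x+y^d+b)$, again with dependence on the bad places. Gauthier and Vigny [GV] extended the finiteness theorem to all regular plane automorphisms in characteristic zero, without a uniform bound. They also showed that $\hat h^+(P)>0$ for non-periodic $P$. Y. Zhang [ZY] extended the specialization theorem to automorphisms of Hénon type.

Bounds independent of the bad places are known over function fields for some other systems. Doyle and Poonen [DP] treat $z^d+c$. Ji and Xie [JX] treat endomorphisms of $\mathbb P^1$, and certain endomorphisms of $\mathbb P^N$, lying over a fixed curve in moduli space; their constants depend on that curve. Looper [Lo] treats all polynomials in one variable, assuming the $abcd$ conjecture. Looper and Yap [LY] treat abelian varieties.

### New results

**Theorem 1.** *For all integers $d\ge2$ and $\gamma\ge1$ there are constants $\varepsilon>0$, $C$ and $p_0$, depending only on $d$ and $\gamma$, with the following property. Suppose that $\operatorname{char}k=0$ or $\operatorname{char}k>p_0$. Let $\varphi$ be a normalized map of degree $d$ over $K$ with $h(\varphi)>0$. Then*
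$$\#\{P\in\mathbb A^2(\overline K):\ \operatorname{gon}K(P)\le\gamma,\ \ \hat h(P)\le\varepsilon h(\varphi)\}\le C.$$
*In characteristic zero, the same bound holds with the gonality condition replaced by*
$$\operatorname{genus}K(P)\le\gamma\,[K(P):K]\,h(\varphi).$$

The constants are uniform over all normalized maps of degree $d$, with no restriction on the Jacobian or the bad places. The bound counts the points over all the allowed extensions of $K$ together.

**Corollary 2.** *Under the hypotheses of Theorem 1, suppose that $\operatorname{gon}K\le\gamma$. Then $\varphi$ has at most $C$ periodic points in $\mathbb A^2(K)$. There is $\varepsilon'=\varepsilon'(d,\gamma)>0$ such that every other $P\in\mathbb A^2(K)$ satisfies*
$$\tfrac12\hat h(P)\ \ge\ \sqrt{\hat h^+(P)\,\hat h^-(P)}\ \ge\ \varepsilon' h(\varphi).$$

**Corollary 3.** *Let $\operatorname{char}k=0$, and let $\mathbf K$ be an extension of degree at most $\gamma$ of a rational function field $k(t_1,\dots,t_s)$. Let $\psi$ be a polynomial automorphism of $\mathbb A^2_{\mathbf K}$ of dynamical degree $d\ge2$, not conjugate over $\overline{\mathbf K}$ to one defined over $k$. Then the number of periodic points of $\psi$ in $\mathbb A^2(\mathbf K)$ is bounded in terms of $d$ and $\gamma$ alone.*

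**Corollary 4.** *Let $(\varphi_t)_{t\in\Lambda}$ be a nonconstant algebraic family of normalized maps of degree $d$, where $\Lambda$ is a smooth geometrically irreducible curve over a number field $F$.*

1. *For each $e\geq 1$ there is $n_0$, depending only on $d$ and $e$, with the following property. For each $n>n_0$, only finitely many pairs $(t,P)$ of degree at most $e$ over $F$ have $P$ of exact period $n$ under $\varphi_t$.*
2. *Suppose that $r=1$, that $\Lambda$ has geometric gonality at most $\gamma$, and that $P\in\mathbb A^2(F(\Lambda))$ is not periodic. Then, for $t\in\Lambda(\overline F)$ outside the poles of $P$,*
$$\hat h_{\varphi_t}(P_t)\ge\varepsilon'(d,\gamma)\,h(\varphi_t)-O_{\varphi,P}(1).$$

Part 2 strengthens Ingram's specialization theorem by giving a uniform slope. We do not prove uniform boundedness over number fields, and we do not improve Ingram's bounds in small characteristic. Some restriction on the characteristic is necessary in Theorem 1, as the example in §7 shows.

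### Method

We show that the points in Theorem 1 satisfy a first-order algebraic differential equation of bounded degree (§§3–4). We then show that only boundedly many points can satisfy such an equation along a long orbit segment (§5).

Differentiating rational points is a method of Manin, Grauert and Buium (see [Bu]). Proposition 6 is a finite-time lower bound for a non-archimedean Lyapunov exponent. For complex estimates in degenerating families see [CD], and for the principle that bifurcation forces large gonality see [JX]. Lemma 8 is an elementary form of S. Zhang's inequality for the essential minimum [ZS].

## 2. Heights and local coordinates

### Heights

For a finite extension $L/K$ and a place $v$ of $L/k$, put $\log|x|_v=-\operatorname{ord}_v(x)$. Write $\|\cdot\|_v$ for the maximum norm. For a nonzero vector $u$ over $L$, put
$$h_{\rm pr}(u)=\frac1{[L:K]}\sum_v\log\|u\|_v.$$
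For an affine point put $h(P)=h_{\rm pr}(1,P)$. Thus $h(x)=\deg(x)/[L:K]$ for $x\in L$.

We define $h_{\rm pr}$ of a polynomial by its coefficients, and of a linear subspace by its Plücker coordinates. We use three standard facts (see [BG, §§1.6, 2.8]):

- $h_{\rm pr}$ is additive on products of polynomials, by Gauss's lemma.
- A subspace and its annihilator have the same height.
- The height of a subspace is at most the sum of the heights of the vectors in any basis.

Since $h\circ\varphi^{\pm1}\le dh+O(1)$, the limits $\hat h^\pm$ exist. They satisfy $\hat h^\pm\circ\varphi=d^{\pm1}\hat h^\pm$, so $\hat h\circ\varphi^i\le d^{|i|}\hat h$.

### The recurrence

Extend $f_j,a_j,d_j$ to all $j\in\mathbb Z$ with period $r$. Let $x_0,x_1$ be the coordinates on $\mathbb A^2$, and define polynomials $x_j$ for all $j\in\mathbb Z$ by
$$x_{j+1}=f_j(x_j)+a_jx_{j-1}.\tag{1}$$
Then $\varphi^n=(x_{nr},x_{nr+1})$ and $x_j\circ\varphi=x_{j+r}$.

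Define positive rational numbers $D_j$, for $j\in\mathbb Z$, by $D_1=1$ and $D_{j+1}=d_jD_j$. For $j\ge1$, the polynomial $x_j$ has total degree $D_j$ and is monic of that degree in $x_1$. For $j\le0$ we have $\deg x_{j-1}=d_j\deg x_j$.

### Rescaling at a place

Fix a place $v$ of $K$ and put $M=M_v=\max(1,\|c\|_v)$, so that $\sum_v\log M_v=h(\varphi)$. Let $\Omega$ be an algebraically closed valued extension of $(K,v)$ with value group $\mathbb R_{>0}$. Let $\mathcal O$ be its valuation ring, and denote reduction by a bar.

Put $\rho_j=\max_i|b_{j,i}|^{1/(d_j-i)}$. There is an $r$-periodic sequence of positive reals $R_j$ with
$$R_j^{d_j}=\max\{\rho_j^{d_j},\ R_{j+1},\ |a_j|R_{j-1}\}.\tag{2}$$
Indeed, in the variables $\log R_j$, this is the fixed point equation of a $\frac12$-contraction of $\mathbb R^r$ for the maximum norm.

Going once round the cycle gives $R_j^d\ge R_j$, so $R_j\ge1$. Applying (2) to the largest $R_j$ gives $R_j\le M$ for all $j$.

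Choose an $r$-periodic sequence $s_j\in\Omega$ with $|s_j|=R_j$, and put $z_j=x_j/s_j$. Then (1) becomes
$$\alpha_jz_{j+1}=g_j(z_j)+\beta_jz_{j-1},\tag{3}$$
where
$$\alpha_j=s_{j+1}s_j^{-d_j},\qquad \beta_j=a_js_{j-1}s_j^{-d_j},\qquad g_j(z)=s_j^{-d_j}f_j(s_jz).$$
By (2), we have $\alpha_j,\beta_j\in\mathcal O$ and $g_j\in\mathcal O[z]$. The polynomial $g_j$ is monic with no term of degree $d_j-1$. Since the maximum in (2) is attained,
$$\bar\alpha_j=\bar\beta_j=0\quad\Longrightarrow\quad\bar g_j(z)\ne z^{d_j}.\tag{4}$$
Finally, $|a_j|$ and $|b_{j,i}|$ are at most $R_j^{d_j}$. Hence
$$\sum_{j=1}^r\log|\alpha_j|^{-1}=\sum_{j=1}^r(d_j-1)\log R_j\ \ge\ \tfrac12\log M.\tag{5}$$

If $|z_j|>1$, then (3) gives $|z_j|^{d_j}\le\max(|z_{j-1}|,|z_{j+1}|)$. By induction,
$$|z_j|>1\ \text{ and }\ |z_j|\ge|z_{j-1}|\quad\Longrightarrow\quad|z_{i+1}|\ge|z_i|^{d_i}\ \text{ for all }i\ge j.\tag{6}$$
The same holds with the direction of the indices reversed.

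**Lemma 5.** *For every $P\in\mathbb A^2(\overline K)$ we have $h(P)\le\hat h(P)+h(\varphi)$.*

*Proof.* After extending $K$, we may assume that $P$ is rational. Apply (6), or its reverse, to the larger of $|z_0|$ and $|z_1|$. Since $1\le R_j\le M_v$, we get
$$\log^+\|P\|_v\le\log M_v+d^{-n}\bigl(\log^+\|\varphi^nP\|_v+\log^+\|\varphi^{-n}P\|_v\bigr).$$
Sum over $v$ and let $n\to\infty$. ∎

## 3. Expansion at a bad place

In §§3–4 we take an integer $n\ge2$ and put
$$N=nr,\qquad D=D_{N+1}=d^n.$$
We assume that $\operatorname{char}k=0$ or $\operatorname{char}k>D$. Define
$$\delta(X,Y)=\prod_{T:\ x_{N+1}(X,T)=Y}\frac{\partial x_{N+1}}{\partial x_1}(X,T),$$
where the product is over the $D$ roots, with multiplicity. Since $x_{N+1}$ is monic in $x_1$, we have $\delta\in K[X,Y]$.

**Proposition 6.** *If $M=M_v>1$, there are $X_0,Y_0\in\Omega$ with $|X_0|,|Y_0|\le M$ and*
$$\log|\delta(X_0,Y_0)|\ge\frac{(n-2)D}{4d^2}\log M.$$

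*Proof.* Fix a value $z_0\in\mathcal O$, to be chosen in Step 4. For $j\geq 1$, regard $z_j$ as a polynomial of degree $D_j$ in $u=z_1$.

**Step 1: nested disks.** A nonconstant polynomial $q(u)=l\prod_\zeta(u-\zeta)$ satisfies
$$\sup_{|u-u_0|\le\varrho}|q(u)|=|l|\prod_\zeta\max(\varrho,|u_0-\zeta|).\tag{7}$$
It follows that $\{u:|z_j(u)|\le1\}$ is a finite disjoint union of maximal closed disks. We call these the disks of *level $j$*, and let $\nu_j$ be their number.

Let $B$ be a disk of level $j$. Parametrize it by $u=u_0+\sigma w$ with $w\in\mathcal O$, so that its radius is $\operatorname{rad}B=|\sigma|$. Then $z_j\in\mathcal O[w]$. Its reduction has degree $e(B)\ge1$, where $e(B)$ is the number of zeros of $z_j$ in $B$. Thus $\sum_Be(B)=D_j$.

By (6), $|z_j(u)|\le1$ implies $|z_i(u)|\le1$ for $0\le i\le j$. So each disk of level $j+1$ lies in one of level $j$, and all of $z_0,\dots,z_j$ have reductions on $B$. Give constant polynomials degree $0$. We claim that, on $B$,
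$$\deg\bar z_{i-1}\le\tfrac12\deg\bar z_i\qquad(1\le i\le j).\tag{8}$$
This is clear for $i=1$. Suppose it holds for some $i<j$. If $\bar z_i$ is constant, the next inequality is trivial. Otherwise (3) shows that $\bar\alpha_i\bar z_{i+1}$ has degree $d_i\deg\bar z_i$. This proves (8).

Consequently, the reduction of $\alpha_jz_{j+1}$ on $B$, namely
$$H_B=\bar g_j(\bar z_j)+\bar\beta_j\bar z_{j-1},$$
has degree $d_je(B)$. So $z_{j+1}$ has supremum $|\alpha_j|^{-1}$ on $B$ and has $d_je(B)$ zeros there. The disks $B'\subseteq B$ of level $j+1$ therefore satisfy
$$\sum_{B'\subseteq B}e(B')=d_je(B).\tag{9}$$
In particular, $\nu_{j+1}\ge\nu_j$.

**Step 2: radii.** Put
$$E_j=\frac1{D_j}\sum_{B\text{ of level }j}e(B)\log\frac1{\operatorname{rad}B}.$$
Then $E_1=0$. For $B'\subseteq B$ as above, apply (7) to $z_{j+1}$ with a centre in $B'$. This gives
$$|\alpha_j|^{-1}\le(\operatorname{rad}B/\operatorname{rad}B')^{d_je(B)}.$$
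Together with (9), it yields
$$E_{j+1}-E_j\ge\frac{\nu_j}{D_{j+1}}\log|\alpha_j|^{-1}\ge0.\tag{10}$$

**Step 3: splitting.** Call an index $j\in[2,N]$ *splitting* if $\bar\alpha_j=0$ and $H_B\ne\bar z_j^{\,d_j}$ on every disk $B$ of level $j$. We show that
$$j\text{ splitting}\quad\Longrightarrow\quad\nu_{j+1}\ge D_j/2.\tag{11}$$
We use the Wronskian argument of Stothers and Mason.

Fix $B$, and write $Z=\bar z_j$, $e=e(B)$ and $H_B=Z^{d_j}+S$ with $S\ne0$. Since $g_j$ has no term of degree $d_j-1$, (8) gives
$$\deg S\le\max\{(d_j-2)e,\ e/2\}\le(d_j-\tfrac32)e.$$
The polynomial
$$ZH_B'-d_jZ'H_B=ZS'-d_jZ'S$$
is nonzero of degree $e+\deg S-1$. Indeed, the integer $d_je-\deg S$ lies in $[1,D]$, so it is nonzero in the residue field. This polynomial is divisible by $\gcd(H_B,H_B')$. Hence the number of distinct roots of $H_B$ is at least
$$d_je-(e+\deg S-1)>e/2.$$

Each of these roots is the residue class of a zero of $z_{j+1}$ in $B$. Since $|\alpha_j|<1$, each disk of level $j+1$ in $B$ is strictly smaller than $B$, so it lies in one residue class. Thus $B$ contains at least $e(B)/2$ such disks. Summing over $B$ proves (11).

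**Step 4: existence of splitting indices.** We claim that, for suitable $z_0$, all $j\in[2,N]$ in some congruence class modulo $r$ are splitting.

Suppose that $\bar\alpha_j=0$ and $H_B=\bar z_j^{\,d_j}$ on some disk $B$ of level $j$. Since $\deg\bar z_{j-1}<\deg\bar z_j$, the polynomial $\bar g_j(z)-z^{d_j}$ must be constant, and this constant equals $-\bar\beta_j\bar z_{j-1}$. By (4),
$$\bar\beta_j\ne0,\quad\text{and $\bar z_{j-1}$ is the constant }-\bar g_j(0)/\bar\beta_j\text{ on }B.\tag{12}$$
By (5), some $\bar\alpha_j$ vanishes. There are three cases.

- *Not all $\bar\alpha_i$ vanish.* Choose a class with $\bar\alpha_j=0\ne\bar\alpha_{j-1}$. If (12) held, then $\bar z_{j-2}$ would be constant by (8). Then $\bar z_j$ would be constant by (3), contradicting $e(B)\geq1$.
- *All $\bar\alpha_i$ vanish, and some $\bar\beta_j$ vanishes.* Then (12) fails throughout the class of $j$.
- *All $\bar\alpha_i$ vanish, and no $\bar\beta_i$ does.* On a disk of level $j$ we have $\bar z_{i-1}=-\bar g_i(\bar z_i)/\bar\beta_i$ for $1\le i<j$. So (12) forces $\bar z_0$ to take one particular value, depending only on $j$. Choose $\bar z_0$ different from these values for all $j\in[2,N]$.

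This proves the claim.

**Step 5: conclusion.** If $2r<i\le N$, there is a splitting index $j\in[i-r,i-1]$. Hence
$$\nu_i\ge\nu_{j+1}\ge D_j/2\ge D_{i+1}/(2d^2).$$
Summing (10) and using (5), we obtain
$$E_{N+1}\ge\frac{n-2}{4d^2}\log M.$$

On each disk of level $N+1$, the reduction $\bar z_{N+1}$ has degree in $[1,D]$, so it has finitely many critical values. Choose $y\in\mathcal O$ whose reduction avoids all these values. Each such disk $B$ contains $e(B)$ roots of $z_{N+1}(u)=y$, and at each of them $|dz_{N+1}/du|=1/\operatorname{rad}B$.

Since $s_{N+1}=s_1$, we have $dz_{N+1}/du=\partial x_{N+1}/\partial x_1$. Therefore $\log|\delta(s_0z_0,s_1y)|=DE_{N+1}$. Take $X_0=s_0z_0$ and $Y_0=s_1y$. ∎

## 4. A differential equation for small points

Let $\dot c=(\dot a_j,\dot b_{j,i})$ be an arbitrary vector over $K$, possibly zero. Put $\dot f_j(y)=\sum_i\dot b_{j,i}y^i$, and extend the indices periodically. On $\mathbb A^4$, with coordinates $(x_0,x_1,\xi_0,\xi_1)$, define polynomials $\xi_j$ for all $j\in\mathbb Z$ by formally differentiating (1):
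$$\xi_{j+1}=f_j'(x_j)\xi_j+a_j\xi_{j-1}+\dot f_j(x_j)+\dot a_jx_{j-1}.\tag{13}$$
Thus
$$\xi_j=\frac{\partial x_j}{\partial x_0}\xi_0+\frac{\partial x_j}{\partial x_1}\xi_1+\dot x_j,\qquad \deg\dot x_j\le\deg x_j,\tag{14}$$
where $\dot x_j$ is the derivative of $x_j$ with respect to the parameters $c$ in the direction $\dot c$.

The *prolongation* $\Phi=(x_r,x_{r+1},\xi_r,\xi_{r+1})$ is a polynomial automorphism of $\mathbb A^4$ of degree $d$. It lies over $\varphi$, is affine on the fibres, and satisfies $\xi_j\circ\Phi=\xi_{j+r}$. If $\partial$ is a derivation of $K(P)$ with $\partial c=\dot c$, then
$$\Phi^i(P,\partial P)=\bigl(\varphi^iP,\ \partial(\varphi^iP)\bigr).\tag{15}$$

Consider the map
$$\pi=(x_0,\ x_{N+1},\ \xi_0,\ \xi_1,\ \xi_{N+1}):\mathbb A^4\to\mathbb A^5.$$
Its coordinates have degree at most $D$. Its image lies in the zero set of
$$G(X,Y,U,V,W)=\prod_{T:\ x_{N+1}(X,T)=Y}\bigl(W-\xi_{N+1}(X,T,U,V)\bigr).$$

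The polynomial ring $\overline K[x_0,x_1,\xi_0,\xi_1]$ is free of rank $D$ over its polynomial subring $\overline K[x_0,x_{N+1},\xi_0,\xi_1]$, and $G$ is the characteristic polynomial of $\xi_{N+1}$. So $G$ is a power of the minimal polynomial $G_0$, and $G_0$ generates the ideal of polynomials vanishing on the image of $\pi$.

**Lemma 7.** *We have $\deg G\le3D$ and*
$$h_{\rm pr}(G)\ge\Bigl(\frac{n-2}{4d^2}-2\Bigr)D\,h(\varphi).$$

*Proof.* For the degree bound, give $\overline K(X,Y,U,V,W)$ the absolute value with $\log|\cdot|=\deg$ on polynomials, and extend it to an algebraic closure. Fix a root $T$, and put $w_j=\log^+|x_j(X,T)|$. Then $w_0=w_{N+1}=1$, and (1) gives
$$d_jw_j\le\max(w_{j-1},w_{j+1})\qquad(1\le j\le N).$$
If $w_{j+1}\ge d_jw_j>0$, this growth continues as in (6), so $1\ge d_j\cdots d_N\,w_j$. If $w_{j-1}\ge d_jw_j>0$, then similarly $1\ge d_1\cdots d_j\,w_j$. Therefore $d_jw_j\le1$ for $1\le j\le N$, and two telescoping sums give
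$$\sum_{j=1}^N(d_j-1)w_j\le\sum_{j=1}^N\frac{d_j-1}{d_1\cdots d_j}+\sum_{j=1}^N\frac{d_j-1}{d_j\cdots d_N}\le2.$$

Put $\mu_j=\max(1,\log|\xi_{j-1}|,\log|\xi_j|)$, evaluated at $(X,T,U,V)$. Then $\mu_1=1$, and (13) gives $\mu_{j+1}\le\mu_j+(d_j-1)w_j$. Thus $\mu_{N+1}\le3$, which proves $\deg G\le3D$.

View $G$ as a polynomial in $U,V,W$. By (14), the coefficient of $V^D$ is $\pm\delta(X,Y)$. In particular, $\deg\delta\le2D$. If $M_v>1$, Proposition 6 now gives
$$\log\|G\|_v\ge\log\|\delta\|_v\ge\log|\delta(X_0,Y_0)|-2D\log M_v\ge\Bigl(\frac{n-2}{4d^2}-2\Bigr)D\log M_v.$$
If $M_v=1$, the resulting bound for $\log\|G\|_v$ still holds, because $G$ is monic in $W$. Sum over $v$. ∎

**Lemma 8.** *Let $Q$ be a polynomial of degree $\ell\ge1$ in five variables over $\overline K$, and suppose that $0\le H<h_{\rm pr}(Q)/(8\ell)$. Then some polynomial of degree at most $8\ell$, not divisible by $Q$, vanishes on*
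$$\Sigma=\{z\in\overline K^5:\ Q(z)=0,\ h(z)\le H\}.$$

*Proof.* Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, and put $E=Q\mathcal P_{7\ell}\subset\mathcal P_{8\ell}$. Then
$$\frac{\dim E}{\dim\mathcal P_{8\ell}}=\prod_{i=1}^5\frac{7\ell+i}{8\ell+i}\ge(7/8)^5>\tfrac12.$$
So the annihilator $E^\perp$ has smaller dimension than $E$.

We have $h_{\rm pr}(E)=(\dim E)\,h_{\rm pr}(Q)$. To check this at a place, scale $Q$ to have norm $1$. Multiplication by its reduction is injective, so the matrix of multiplication by $Q$ has a maximal minor that is a unit.

If the lemma fails, then $E^\perp$ has a basis consisting of evaluations at points of $\Sigma$. Each has height at most $8\ell H$. Hence
$$(\dim E)\,h_{\rm pr}(Q)=h_{\rm pr}(E^\perp)\le(\dim E)\,8\ell H,$$
a contradiction. ∎

**Proposition 9.** *Let $A\ge1$, and choose $n$ with $\frac{n-2}{4d^2}-2>24A$. Suppose that $h(\varphi)>0$, and that $\operatorname{char}k$ is zero or exceeds $d^n$. For every $\dot c$, there is a nonzero polynomial $F$ on $\mathbb A^4_{\overline K}$, of degree at most $24d^{2n}$, which vanishes at every point $z$ with $h(\pi(z))\le Ah(\varphi)$.*

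*Proof.* By Gauss's lemma and Lemma 7,
$$\frac{h_{\rm pr}(G_0)}{\deg G_0}=\frac{h_{\rm pr}(G)}{\deg G}>8Ah(\varphi).$$
Apply Lemma 8 to $G_0$ with $H=Ah(\varphi)$. It gives a polynomial $F_0\notin(G_0)$ of degree at most $24D$. Take $F=F_0\circ\pi$. ∎

## 5. A zero estimate

This section is purely algebraic. The vectors $c$ and $\dot c$ have entries in an algebraically closed field $\mathbb F$, and $\Phi$ is defined by (1) and (13).

**Proposition 10.** *Given $d$ and $\Delta\geq 1$, there are integers $m,C_1,p_1$ with the following property. Suppose that $\operatorname{char}\mathbb F$ is zero or exceeds $p_1$. Let $\varphi$ be normalized of degree $d$, let $\dot c$ be arbitrary, and let $F\ne0$ be a polynomial on $\mathbb A^4$ of degree at most $\Delta$. Then there are at most $C_1$ points $P\in\mathbb F^2$ for which some $\xi\in\mathbb F^2$ satisfies*
$$(\dot c,\xi)\ne0\qquad\text{and}\qquad F(\Phi^i(P,\xi))=0\quad(0\le i\le m).$$

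In Lemmas 11–13 we assume that $\operatorname{char}\mathbb F=0$. These lemmas include the known facts that $\varphi$ preserves no algebraic curve (Bedford–Smillie [BS]) and no algebraic foliation (Brunella [Br]). We give direct proofs using reduced monomials, a device from Bousch's work on Hénon algebras [Bo].

**Lemma 11.** *Let $w\in\mathbb F[x_0,x_1]$, $q\ge1$ and $j\in\mathbb Z$.*

1. *If $w\circ\varphi^q$ is a scalar multiple of $w$, then $w$ is constant. In particular, $\varphi$ has no periodic curve.*
2. *If $\deg(w\circ\varphi^n)\le\deg x_{j+nr}+O(1)$ for all $n\in q\mathbb Z$, then $w\in\mathbb F+\mathbb Fx_j$.*

*Proof.* Call a finite product $\prod_{i\in\mathbb Z}x_i^{e_i}$ *reduced* if $0\le e_i<d_i$ for all $i$. Equation (1) expresses $x_i^{d_i}$ as a polynomial of lower formal degree in $x_{i-1},x_i,x_{i+1}$. So $w$ is a linear combination of distinct reduced monomials. Assume $w\neq0$, and fix such an expression with nonzero coefficients.

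Distinct reduced monomials have distinct weights $\sum e_iD_i$, by the uniqueness of mixed-radix expansions. For large $n$, the composition of such a monomial with $\varphi^n$ has degree $d^n\sum e_iD_i$. Hence $\deg(w\circ\varphi^n)$ is $d^n$ times the largest weight that occurs. This proves (1).

In (2), each weight that occurs is at most $D_j$. So each monomial is $x_j$ or involves only indices less than $j$.

Now let $n\to-\infty$, and use the weights $D_i'$ defined by $D_0'=1$ and $D'_{i-1}=d_iD'_i$. The same argument shows that each monomial is $x_j$ or involves only indices greater than $j$. Only $1$ and $x_j$ satisfy both conditions. ∎

Write $\Phi_0$ for the prolongation with $\dot c=0$. It is the tangent map of $\varphi$.

**Lemma 12.** *Let $s:\mathbb A^2\to\mathbb A^2$ be a polynomial map.*

1. *If $\Phi_0^q(P,s(P))=(\varphi^qP,\ \kappa s(\varphi^qP))$ identically, for some $q\ge1$ and $\kappa\in\mathbb F^*$, then $s=0$.*
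2. *If $\Phi(P,s(P))=(\varphi P,\ s(\varphi P))$ identically, then $s=0$ and $\dot c=0$.*

*Proof.* Take $\dot c=0$ in case (1), and $q=\kappa=1$ in case (2). Put $\eta_j(P)=\xi_j(P,s(P))$. The hypothesis gives
$$\eta_{j+nqr}=\kappa^n\,\eta_j\circ\varphi^{nq}\qquad(n\in\mathbb Z).$$
By (14), $\deg\eta_j\le\deg x_j+O(1)$, uniformly in $j$. Lemma 11 therefore gives $\eta_j=u_jx_j+v_j$ with $u_j,v_j\in\mathbb F$. Substituting in (13), we find
$$u_{j+1}\bigl(f_j(x_j)+a_jx_{j-1}\bigr)+v_{j+1}=f_j'(x_j)(u_jx_j+v_j)+a_j(u_{j-1}x_{j-1}+v_{j-1})+\dot f_j(x_j)+\dot a_jx_{j-1}.$$
The polynomials $x_{j-1}$ and $x_j$ are algebraically independent. Comparing the coefficients of $x_j^{d_j}$, $x_j^{d_j-1}$ and $x_{j-1}$ gives
$$u_{j+1}=d_ju_j,\qquad d_jv_j=0,\qquad a_j(u_{j+1}-u_{j-1})=\dot a_j.$$

In case (1), these give $(d_jd_{j-1}-1)u_{j-1}=0$. In case (2), we have both $u_{j+r}=u_j$ and $u_{j+r}=du_j$. So in both cases every $\eta_j$ vanishes. Thus $s=(\eta_0,\eta_1)=0$, and (13) gives $\dot c=0$. ∎

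**Lemma 13.** *Let $Y\subsetneq\mathbb A^4$ be an irreducible subvariety that is periodic under $\Phi$. Then either $Y$ lies in one fibre of $(P,\xi)\mapsto P$, or $\dot c=0$ and $Y=\{\xi=0\}$.*

*Proof.* The closure of the projection of $Y$ is periodic under $\varphi$, so it is not a curve. We may therefore assume that $Y$ dominates $\mathbb A^2$.

*Suppose that $\dim Y=3$.* An irreducible equation $Q$ of $Y$ has positive degree in $\xi$, and satisfies $Q\circ\Phi^q\in\mathbb F^*Q$ for some $q$. Its top homogeneous part in $\xi$ satisfies the same relation for $\Phi_0^q$. Choose an irreducible factor $Q_0$ of that part with degree $\ell\ge1$ in $\xi$. After replacing $q$ by a multiple, we have
$$Q_0\circ\Phi_0^q\in\mathbb F^*Q_0.\tag{16}$$

Suppose that $\ell\ge2$. The discriminant $w(P)$ of the binary form $Q_0(P,\cdot)$ is a nonzero polynomial. Since $\varphi$ has constant Jacobian, (16) gives $w\circ\varphi^q\in\mathbb F^*w$. By Lemma 11, $w$ is a nonzero constant. Then $\{Q_0=0\}\subset\mathbb A^2\times\mathbb P^1$ is an irreducible finite étale cover of $\mathbb A^2$ of degree $\ell$. This is impossible, because $\mathbb A^2$ is simply connected in characteristic zero.

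So $\ell=1$, and $Q_0=\det(s(P),\xi)$ for a nonzero polynomial map $s$. By (16) and the constancy of the Jacobian, $s$ satisfies the hypothesis of Lemma 12(1). This is a contradiction.

*Suppose that $\dim Y=2$.* The union of the iterates of $Y$ has a finite, nonempty generic fibre over $\mathbb A^2$. The barycentre of this fibre is a rational map $s:\mathbb A^2\dashrightarrow\mathbb A^2$. Since $\Phi$ is affine on fibres, the graph of $s$ is $\Phi$-invariant.

The polar locus of $s$ is then $\varphi$-invariant, so it is empty by Lemma 11. Hence $s$ is polynomial, and Lemma 12(2) gives $\dot c=0$.

Now $\Phi$ is linear on fibres. If $Y\ne\{\xi=0\}$, the closure of
$$\{(P,\mu\xi):\ (P,\xi)\in Y,\ \mu\in\mathbb F\}$$
is an irreducible periodic threefold dominating $\mathbb A^2$. We have just excluded this. ∎

*Proof of Proposition 10.* There are finitely many tuples $(d_1,\dots,d_r)$ with product $d$, so we may fix one.

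Regard $c$, $\dot c$ and the coefficients of $F$ as indeterminates. The polynomials $F\circ\Phi^i$, for $i\geq0$, lie in one polynomial ring over $\mathbb Q$ in finitely many variables. This ring is Noetherian, so there is $m$ with
$$F\circ\Phi^{m+1}\in(F,\ F\circ\Phi,\ \dots,\ F\circ\Phi^m).$$

Specialize to a field $\mathbb F$ of characteristic zero. Let $Z\subsetneq\mathbb A^4$ be the common zero set of $F,\dots,F\circ\Phi^m$. Then $\Phi(Z)\subseteq Z$. The descending chain of closed sets $\Phi^i(Z)$ stabilizes and $\Phi$ is bijective, so $\Phi(Z)=Z$. Thus every irreducible component of $Z$ is periodic.

By Bézout's inequality, there are at most $C_1=(\Delta d^m)^{m+1}$ components. By Lemma 13, a component containing a point with $(\dot c,\xi)\ne0$ projects to a single point of $\mathbb A^2$. This proves the proposition in characteristic zero.

With $(d_j)$, $\Delta$, $m$ and $C_1$ fixed, the assertion is a first-order sentence in the language of rings. It holds in all algebraically closed fields of characteristic zero. By the Lefschetz principle, it holds in all algebraically closed fields of sufficiently large characteristic. ∎

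## 6. Proof of Theorem 1

The gonality and genus hypotheses enter only through the following estimates.

**Lemma 14.** *Let $L/K$ be finite and let $x\in L$.*

1. *If $L/k(\tau)$ is separable of degree at most $\gamma$, then $h(dx/d\tau)\le2\gamma h(x)$.*
2. *If $L/k(t)$ is finite and separable, then*
$$h(dx/dt)\le2h(x)+2h(t)+\frac{2\operatorname{genus}(L)}{[L:K]}.$$

*Proof.* We may assume that $dx\ne0$.

(1) Let $Q(\tau,x)=0$ be the irreducible relation over $k$. Then $\deg_xQ\le\gamma$, $\deg_\tau Q\le\deg x$, and $dx/d\tau=-Q_\tau/Q_x$. Both $Q_\tau(\tau,x)$ and $Q_x(\tau,x)$ have poles bounded by the divisor
$$(\deg_\tau Q)(\tau)_\infty+(\deg_xQ)(x)_\infty.$$
This divisor has degree at most $2\gamma\deg x$, which therefore bounds the degree of their ratio.

(2) The form $dx$ has at most $2\deg x$ poles. The form $dt$ has at most $2\operatorname{genus}(L)-2+2\deg t$ zeros. Both counts are with multiplicity. ∎

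**Choice of constants.** Put $A=28\gamma$, and choose $n$ as in Proposition 9. Let $m,C_1,p_1$ be given by Proposition 10 for $\Delta=24d^{2n}$. Set
$$\varepsilon=d^{-m-n},\qquad C=2C_1,\qquad p_0=\max(d^n,p_1).$$

In positive characteristic, we first replace $K$ by its subfield $k(c)$. This multiplies all heights by the same factor. It does not increase $\operatorname{gon}K(P)$, because the gonality of a subfield is no larger [Po, Proposition A.1]. Some coefficient of $\varphi$ is then not a $p$-th power in $K$.

So, in any characteristic, we can fix a coefficient $t$ of $\varphi$ such that $K/k(t)$ is finite and separable. Note that $h(t)\le h(\varphi)$.

Let $P$ satisfy $\hat h(P)\le\varepsilon h(\varphi)$, together with the gonality condition or, in characteristic zero, the genus condition. Put $L=K(P)$. Under the gonality condition, choose a nonconstant $\tau\in L$ of minimal degree. By minimality $\tau$ is not a $p$-th power in characteristic $p$, so $L/k(\tau)$ is separable.

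**Choice of a derivation $\partial$ of $L$.**

- If $L/K$ is separable, take $\partial=d/dt$. Then $\dot c=\partial c$ is nonzero and independent of $P$.
- If $L/K$ is inseparable, take $\partial=d/d\tau$. An inseparable map of curves has zero differential, so $\partial$ vanishes on $K$ and $\dot c=\partial c=0$. Since $\partial\ne0$ and $L=K(P)$, we have $\partial P\ne0$.

In both cases $(\dot c,\partial P)\ne0$. As $P$ varies, at most two vectors $\dot c$ occur.

**Height estimates.** Let $x$ be a coordinate of $\varphi^i(P)$, where $0\le i\le m+n$. By Lemma 5,
$$h(x)\le d^i\hat h(P)+h(\varphi)\le2h(\varphi).$$
Under the gonality condition, $\partial x$ is either $dx/d\tau$ or $(dx/d\tau)/(dt/d\tau)$. So Lemma 14(1) gives $h(\partial x)\le6\gamma h(\varphi)$. Under the genus condition, Lemma 14(2) gives $h(\partial x)\le(6+2\gamma)h(\varphi)$. In all cases,
$$h(\partial x)\le8\gamma h(\varphi).$$

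Let $0\le i\le m$. By (15), the point $\pi(\Phi^i(P,\partial P))$ has two coordinates of the form $x$ and three of the form $\partial x$. Its height is therefore at most
$$(4+24\gamma)h(\varphi)\le Ah(\varphi).$$

Let $F$ be the polynomial of Proposition 9 for the vector $\dot c$. We have shown that $F(\Phi^i(P,\partial P))=0$ for $0\le i\le m$. By Proposition 10, there are at most $C_1$ such points $P$ for each $\dot c$, and hence at most $C$ in all. ∎

## 7. The corollaries, and an example

*Proof of Corollary 2.* Periodic points have canonical height zero, so there are at most $C$ of them.

Let $P$ be non-periodic. One of the $C+1$ distinct points $P,\dots,\varphi^C(P)$ has canonical height greater than $\varepsilon h(\varphi)$. So $\hat h(P)\ge\varepsilon_1h(\varphi)$, where $\varepsilon_1=\varepsilon d^{-C}$. Applying this to every point of the orbit gives
$$d^i\hat h^+(P)+d^{-i}\hat h^-(P)\ge\varepsilon_1h(\varphi)\qquad(i\in\mathbb Z).$$
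Hence both $\hat h^\pm(P)$ are positive. Choose $i$ so that the ratio of the two summands lies in $[1/d,d]$. Their sum is then at most $2\sqrt{d\,\hat h^+(P)\hat h^-(P)}$. So we may take $\varepsilon'=\varepsilon_1/(2\sqrt d)$. The first inequality of the corollary is the inequality of arithmetic and geometric means. ∎

*Proof of Corollary 3.* The map $\psi$ is conjugate over $\mathbf K$ to a composition of maps $(y,f_j(y)+a_jx)$, with $d_j=\deg f_j\geq2$ and $\prod d_j=d$. This is the Friedland–Milnor reduction [FM, §2]. It uses only the amalgamated product structure of $\operatorname{Aut}(\mathbb A^2)$, which holds over every field [vdK].

Let $l_j$ be the leading coefficient of $f_j$. Rescale the variables $x_j$ by an $r$-periodic sequence $\sigma_j$ with $\sigma_{j+1}=l_j\sigma_j^{d_j}$. This makes every $f_j$ monic, and requires only one $(d-1)$-th root. Periodic translations of the variables then remove the terms of degree $d_j-1$. So $\psi$ is conjugate to a normalized map $\varphi$ over a field $\mathbf K'$ with $[\mathbf K':\mathbf K]\le d-1$.

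Some coefficient of $\varphi$ is transcendental over $k$, so it has nonzero derivative with respect to some $t_i$. It then lies outside the algebraic closure $k'$ of $k(t_j:j\ne i)$. The compositum $k'\mathbf K'$ has degree at most $(d-1)\gamma$ over $k'(t_i)$. Apply Theorem 1 with constant field $k'$. ∎

*Proof of Corollary 4.* (1) Suppose that there are infinitely many such pairs of exact period $n$. By Lemma 11(1), the set $\{(t,P):\varphi_t^n(P)=P\}$ has finite fibres over $\Lambda$. So infinitely many of the pairs lie on one geometrically irreducible component $\Gamma$, which is a curve dominating $\Lambda$. The generic point of $\Gamma$ has exact period $n$.

By Frey's theorem [Fr], a curve over a number field with infinitely many points of degree at most $e$ has geometric gonality at most $2e$. The $n$ points of the generic cycle all generate the function field of $\Gamma$ over $\overline F(\Lambda)$. Theorem 1 therefore gives $n\le C(d,2e)$.

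(2) The map $(y,f(y)+ax)$ is linearly conjugate to $(ay,x+f(y))$. By [In, Theorem 1.1], the function $t\mapsto\hat h_{\varphi_t}(P_t)$ is, up to $O(1)$, a Weil height for a divisor of degree $\hat h(P)$. The function $t\mapsto h(\varphi_t)$ is a Weil height for a divisor of degree $h(\varphi)$.

By Corollary 2, $\hat h(P)-\varepsilon'h(\varphi)>0$. A Weil height for a divisor of positive degree on a curve is bounded below, which proves the claim. ∎

**Example (small characteristic).** Let $p$ be odd, $k=\overline{\mathbb F}_p$ and $K=k(t)$. Define $\varphi(x_0,x_1)=(x_2,x_3)$ by
$$x_2=t^{-p-1}x_0+(1-t^{-p-1})x_1-t^{-p}x_1^p,\qquad x_3=t^{p+1}x_1+(1-t^{p+1})x_2-tx_2^p.$$
Given $(u_0,v_0)\in k^2$, put $u_{i+1}=u_i+v_i^p$ and $v_{i+1}=v_i+u_{i+1}^p$. This recursion is invertible and stays in a finite field, so it is periodic.

Direct substitution shows that the points $P_i=(v_i-tu_i,\ v_i-tu_{i+1})$ satisfy $\varphi(P_i)=P_{i+1}$. So $\varphi$ has infinitely many periodic points over $K$.

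Rescaling over a finite extension makes $\varphi$ normalized of degree $p^2$. It leaves $a_1=t^{-p-1}$ unchanged, so $h(\varphi)>0$. Thus the restriction on the characteristic in Theorem 1 cannot be dropped, and $p_0$ must depend on $d$.
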